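# Collapse time of radial kinks in boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine analytically how a boson star delays the collapse of a radial kink. We first prove that a kink of width $\epsilon$ released at radius $r_0$ follows the thin-wall trajectory with an error $O(\epsilon^2/r_0)$, down to any fixed fraction of $r_0$. We then show that, in every spherical boson star with a non-negative potential and for every release radius, this trajectory is slower than the Minkowskian one at each radius. The total delay always exceeds the Shapiro delay of radial light, and the excess tends to $0.538M$ for large $r_0$. This gives an explicit lower bound that increases with the compactness. Additionally, we prove that the collapse times and the exterior metric determine the whole interior of a ground-state star, including its self-interaction potential. Finally, we propose a redshift criterion for the appearance of a new kink after the collision. It agrees with all twelve runs published by Ma, Wang and Zhang.

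## I. Introduction

Kinks, or domain walls, separate the two vacua of a field with a broken $Z_2$ symmetry [1,2]. A spherical kink shrinks under its own tension, and its collapse in Minkowskian spacetime has long been studied [3]. When it is thin, it is described by the Nambu-Goto action [1].

A central mass changes this motion. A delay of the collapse was found around black holes [4] and in constant-density stars [5]. Ref. [5] also built accurate collective-coordinate models, which were recently extended to planar fronts [6]. Ma, Wang and Zhang [7] simulated radial kinks in four massive [8] and four solitonic [9] boson stars. In each family the collapse was slower for larger compactness, and in the most compact stars a new kink appeared after the collision. They left the origin of this new kink open, and conjectured that kinks can probe the stellar interior.

The thin-wall limit has also been studied rigorously, in flat [10] and curved [11] spacetimes. Ref. [12] bounds the displacement of the kink by $O(\epsilon)$ in $2+1$ flat dimensions, and Ref. [13] constructs particular flat-space solutions to higher accuracy. In Ref. [7], however, the stellar mass equals the width parameter $\epsilon$. An $O(\epsilon)$ error is then as large as the delay itself.

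In this paper, we obtain a second-order estimate which resolves the delay for the initial data of Ref. [7]. We then replace the trend seen in eight stars by inequalities that hold for all boson stars with a non-negative potential, and we prove a precise form of the probing conjecture. We report no new simulations.

The paper is organized as follows. Sec. II sets up the boson stars and the kinks. Sec. III treats the finite width, the delay, the reconstruction of the interior and the new kinks. Sec. IV gives conclusions and discussions. Appendix A proves the finite-width estimate.

## II. Theoretical framework

### A. Boson star backgrounds

We consider a complex scalar $\Phi=\phi(r)e^{i\omega t}$ with Lagrangian $-|\nabla\Phi|^2-U(|\Phi|^2)$, minimally coupled to the metric

$$ds^2=-A\,dt^2+B^{-1}dr^2+r^2d\Omega^2,\qquad B=1-\frac{2m(r)}{r}. \tag{1}$$

The energy density and radial pressure are

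$$\rho=\frac{\omega^2\phi^2}{A}+B\phi'^2+U,\qquad p_r=\rho-2U,$$

and the field equations give

$$m'=4\pi r^2\rho,\qquad \frac{rA'}{A}=\frac{1-B+8\pi r^2p_r}{B},\qquad p_r'=-(\rho+p_r)\frac{A'}{2A}-\frac{4B\phi'^2}{r}. \tag{2}$$

By a *boson star* we mean a smooth solution with $U\ge0$, $\omega\phi(0)\neq0$, $A,B>0$, a regular center and $A(\infty)=1$, whose matter fields decay exponentially together with their derivatives. This includes both models of Ref. [7], as well as excited and unstable stars. As in Ref. [7], we set $M=m(\infty)$ and $A_c=A(0)$, define the radius by $m(R)=0.98M$, and call $\mathcal C=M/R$ the compactness.

**Lemma.** *In every boson star, for $r>0$,*

$$A'>0,\qquad A\le B<1,\qquad 1+\frac{rA'}{4A}\le\frac1B. \tag{3}$$

*Proof.* Since $\rho\ge0$ and $\rho(0)>0$, we have $m>0$ and $B<1$. At large $r$, Eq. (2) gives $A'>0$. Suppose that $A'$ has a largest zero $r_1>0$. Because $\rho+p_r\ge0$, the pressure is non-increasing on $[r_1,\infty)$, so $p_r(r_1)\ge0$. Eq. (2) then gives $A'(r_1)>0$, a contradiction.

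Hence $A'>0$, and $p_r$ is non-increasing everywhere. With $\rho\ge p_r$ this implies $m\ge\frac{4\pi}{3}r^3p_r$, that is, $8\pi r^2p_r\le3(1-B)$. Inserting this in Eq. (2) gives the last inequality in (3). Finally, $(\ln(A/B))'=8\pi r(\rho+p_r)/B\ge0$ and $A/B\to1$, so $A\le B$. ∎

### B. Radial kink model

We define

$$G=\sqrt{AB},\qquad x(r)=\int_0^r\frac{dr}{G},\qquad w=r^2\sqrt A .$$

The kink is a probe field $\psi$ with potential $(\psi^2-1)^2/4\epsilon^2$. It obeys

$$\psi_{tt}-\frac1{r^2}(r^2\psi_x)_x+\frac{A}{\epsilon^2}\psi(\psi^2-1)=0,\qquad \psi|_{t=0}=\tanh\frac{r-r_0}{\sqrt2\,d},\quad \psi_t|_{t=0}=0. \tag{4}$$

Ref. [7] uses $d=\epsilon=1$, while a kink with its equilibrium proper width has $d=\epsilon\sqrt{B(r_0)}$. We denote the outermost zero of $\psi$ by $r_k(t)$, and the first time at which $r_k\le b$ by $t_k(b)$.

The Nambu-Goto Lagrangian of a sphere at $x=X(t)$ is proportional to $-w(X)\sqrt{1-\dot X^2}$. Energy conservation gives the Lorentz factor $\gamma=w_0/w$, where a subscript $0$ denotes the value at $r_0$. The thin-wall radius $r_w(t)$ and its collapse time therefore satisfy

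$$\dot r_w^2=AB\left(1-\frac{w^2}{w_0^2}\right),\qquad T(r_0)=\int_0^{x(r_0)}\frac{dx}{\sqrt{1-w^2/w_0^2}}. \tag{5}$$

These formulas are standard. In Minkowskian spacetime they give $T=\kappa r_0$, with $\kappa=\int_0^1(1-u^4)^{-1/2}du\simeq1.311$.

## III. Radial kinks in spherical boson stars

### A. Kinks of finite width

We first relate Eq. (5) to the full field equation.

**Theorem 1.** *Fix a boson star (or Minkowskian spacetime), $s\in(0,1)$ and $K>0$. There are constants $C,c>0$, independent of $r_0$, with the following property. If $\epsilon\le cr_0$ and $|d/(\epsilon\sqrt{B_0})-1|\le K\epsilon/r_0$, then, as long as $r_w(t)\ge sr_0$,*

$$|r_k(t)-r_w(t)|\le C\,\frac{\epsilon^2}{r_0}. \tag{6}$$

*Moreover, for $|x-X(t)|\le sr_0/4$,*

$$\left|\psi-\tanh\frac{\gamma\sqrt{A(r_w)}\,(x-X)}{\sqrt2\,\epsilon}\right|\le C\,\frac{\epsilon}{r_0}. \tag{7}$$

The proof is in Appendix A. The wall has nonzero speed at $sr_0$, so the theorem with $s/2$ in place of $s$ shows that $t_k(sr_0)$ equals the thin-wall crossing time up to $O(\epsilon^2/r_0)$.

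Two regimes are covered. In the first, $r_0$ is fixed and $d=\epsilon\sqrt{B_0}\to0$. Then $T=\lim_{b\to0}\lim_{\epsilon\to0}t_k(b)$, so $T$ is the collision time of thin kinks in the field theory. In the second, $d=\epsilon=1$ as in Ref. [7] and $r_0\to\infty$. This is allowed because $B_0=1-O(M/r_0)$.

### B. Delay of the collapse

The star has two competing effects. Since $A<A_0$ along the path, static observers see the kink move *faster* than in Minkowskian spacetime. On the other hand, the factor $AB$ in Eq. (5) slows the motion seen from infinity. We now show that the second effect always wins. Let

$$D(r_0)=\int_0^{r_0}\left(\frac1G-1\right)dr$$

be the Shapiro delay [14] of a light ray sent from $r_0$ to the center.

**Theorem 2.** *For every boson star and every $r_0>0$, the thin wall is slower than the Minkowskian one at each radius $r<r_0$:*

$$\dot r_w^2<B(r)\left(1-\frac{r^4}{r_0^4}\right). \tag{8}$$

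*Its total delay satisfies*

$$D(r_0)<T-\kappa r_0<\int_0^{r_0}\left(\frac1G-1\right)\frac{dr}{\sqrt{1-r^4/r_0^4}}. \tag{9}$$

*If $r_0\ge R$, then*

$$\frac{T-\kappa r_0}{M}>L(\mathcal C)\equiv1.96\ln\frac{r_0/M-1.96}{1/\mathcal C-1.96}+\frac{(1-1.96\,\mathcal C)^{-1/2}-1}{\mathcal C}, \tag{10}$$

*and $L$ increases strictly with $\mathcal C$. Finally, for a fixed star and $r_0\to\infty$,*

$$T=\kappa r_0+D(r_0)+c_*M+O(r_0^{-1}),\qquad c_*=\ln2-\frac{\kappa-1}{2}\simeq0.538. \tag{11}$$

*Proof.* Put $u=r/r_0$. By the Lemma, everywhere on $[r,r_0]$ we have

$$\frac{d\ln w^2}{d\ln r}\le\frac4B\le\frac4{A(r)}.$$

Integration and Bernoulli's inequality, with exponent $1/A(r)>1$, give

$$\frac{w^2}{w_0^2}\ge u^{4/A(r)}>1-\frac{1-u^4}{A(r)}.$$

Inserting this in Eq. (5) proves (8).

Next let $\zeta=\sqrt{w/w_0}=u(A/A_0)^{1/4}$, which increases from $0$ to $1$. The Lemma gives

$$r_0\frac{d\zeta}{dx}=\sqrt{AB}\left(\frac A{A_0}\right)^{1/4}\left(1+\frac{rA'}{4A}\right)\le\sqrt{\frac AB}\left(\frac A{A_0}\right)^{1/4}<1 .$$

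Therefore

$$T-x(r_0)=\int_0^1\left[(1-\zeta^4)^{-1/2}-1\right]\frac{dx}{d\zeta}\,d\zeta>(\kappa-1)r_0 .$$

Since $x(r_0)=r_0+D$, this is the lower bound in (9). The upper bound follows from $w^2/w_0^2<u^4$.

For $r\ge R$ we have $G\le B\le1-1.96M/r$. For $r\le R$ we have $G\le\sqrt{A(R)}\le\sqrt{1-1.96\,\mathcal C}$. Integrating these bounds gives $D\ge ML(\mathcal C)$, which proves (10). The first term of $L$ clearly increases with $\mathcal C$, and the second is a power series with positive coefficients.

For (11), we use $G^{-1}=1+2M/r+O(r^{-2})$ and $A'=2M/r^2+O(r^{-3})$. These hold for all $r>0$, as do $G^{-1}-1=O(r^{-1})$ and $A'=O(r^{-2})$. Write $1-w^2/w_0^2=(1-u^4)(1+\vartheta)$. Then $0\le\vartheta=O(u^3/r_0)$, and

$$\vartheta=\frac{u^4(1-A/A_0)}{1-u^4}=\frac{2M}{r_0}\frac{u^3(1-u)}{1-u^4}+O\!\left(\frac{u^2}{r_0^2}\right).$$

The integrand of $T-x(r_0)$ with respect to $r$ becomes

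$$\left(1+\frac{2M}{r_0u}\right)\left[\frac1{\sqrt{1-u^4}}-1\right]-\frac{M}{r_0}\frac{u^3(1-u)}{(1-u^4)^{3/2}}+O\!\left(\frac{u^2}{r_0^2\sqrt{1-u^4}}\right). \tag{12}$$

The substitution $z=u^4$ gives $\int_0^1\frac2u[(1-u^4)^{-1/2}-1]\,du=\ln2$. An integration by parts gives $\int_0^1u^3(1-u)(1-u^4)^{-3/2}du=(\kappa-1)/2$. This proves (11). ∎

For large $r_0$ we have $D=2M\ln(r_0/M)+\Delta+O(r_0^{-1})$, where $\Delta$ is a constant of the star. The two bounds in (9) then differ by only $M\ln2+O(r_0^{-1})$. Thus the coefficient of $D$ in the lower bound is optimal.

Eq. (11) also shows that stars of equal mass are ordered, at large $r_0$, by $\Delta$. This constant depends on the whole interior, and the compactness only bounds it from below. Table I illustrates the difference with the data of Ref. [7]. The massive star with $\mathcal C=0.163$ delays the kink *more* than the solitonic star with $\mathcal C=0.195$. Hence the trend in $\mathcal C$ does not extend across families, whereas the bound (10) does.

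We can now state the delay at fixed width. Integrating (12) over $s\le u\le1$, adding the light travel time and using Theorem 1, we obtain the following result.

**Corollary.** *Take Eq. (4) with $d=\epsilon=1$, in any boson star, and fix $s\in(0,1)$. As $r_0\to\infty$,*

$$t_k(sr_0)-t_k^{\rm Mink}(sr_0)=M\int_s^1\left[\frac2u-\frac{u^3(1-u)}{1-u^4}\right]\frac{du}{\sqrt{1-u^4}}+O(r_0^{-1}). \tag{13}$$

The integral is positive, and it behaves as $2\ln(1/s)+c_*$ for small $s$.

### C. Reconstruction of the interior

Suppose that an observer knows the metric for $r\ge r_b$, releases thin kinks in that region, and times their collisions. A light signal from the center reaches the observer after an unknown but constant lag. We therefore assume that $T$ is known only up to an additive constant.

**Theorem 3.** *Let two boson stars, possibly with different potentials, have the same metric for $r\ge r_b$. Suppose that their collapse times differ by a constant on an infinite set of release radii in $[r_b',\infty)$, where $r_b'>r_b$. Then they have the same function $w(x)$ and the same $A_c$.*

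*If both are ground states, with $\phi>0$ and $\phi'<0$ for $r>0$, then they also have the same $A$, $B$, $\phi$ and $\omega^2$, and their potentials agree on $[0,\phi(0)^2]$.*

*Proof.* The part of the integral (5) outside $r_b$ is known. With $x_b=x(r_b)$, the remainder is

$$\int_0^{x_b}\frac{dx}{\sqrt{1-w^2/w_0^2}}=\sum_{n\ge0}\binom{2n}{n}\frac{1}{4^nw_0^{2n}}\int_0^{x_b}w^{2n}dx. \tag{14}$$

By the Lemma, $w$ is strictly increasing. So (14) is analytic in $w_0^{-2}$ in the disc of radius $w(r_b)^{-2}$, and the data accumulate inside this disc. Hence all moments with $n\ge1$ agree for the two stars.

Polynomials in $w^2$ are dense in the continuous functions on $[0,w(r_b)]$. These moments therefore fix $w^2\,dx/dw$, and with $x(0)=0$ they fix $w(x)$. Near the center $r\simeq\sqrt{A_c}\,x$, so

$$A_c=\lim_{x\to0}\left(w/x^2\right)^{2/3}. \tag{15}$$

For the second part, write the metric as $e^{2\nu}(-dt^2+dx^2)+r^2d\Omega^2$, with $A=e^{2\nu}$. The Einstein equations read

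$$\begin{aligned}
R_{tt}&=\nu_{xx}+2\nu_xr_x/r=8\pi(2\omega^2\phi^2-AU),\\
R_{xx}&=-\nu_{xx}-2(r_{xx}-\nu_xr_x)/r=8\pi(2\phi_x^2+AU),\\
R_{\theta\theta}&=1-(rr_x)_x/A=8\pi r^2U .
\end{aligned} \tag{16}$$

The combinations $R_{tt}+AR_{\theta\theta}/r^2$ and $R_{tt}+R_{xx}$ do not contain $U$. With $\ell=\ln r$, $h=w_x/w$ and $\nu=\ln w-2\ell$, they become

$$\begin{aligned}
3\ell_{xx}&=h_x+2h\ell_x-6\ell_x^2+w^2e^{-6\ell}-16\pi\omega^2\phi^2,\\
8\pi\phi_x^2&=-\ell_{xx}+2h\ell_x-5\ell_x^2-8\pi\omega^2\phi^2 .
\end{aligned} \tag{17}$$

For $r\ge r_b$ the metric is known, so these equations give $\omega^2\phi^2$ and $\phi_x^2$. Together with $\phi_x<0$ and $\phi(\infty)=0$, this fixes $\phi$ and $\omega^2$ there.

For $x<x_b$ the function $w(x)$ is known. After eliminating $\ell_{xx}$ from the second line and taking the negative root, Eq. (17) is a closed first-order system for $(\ell,\ell_x,\phi)$. It is locally Lipschitz wherever $\phi_x\ne0$, which holds for all $x>0$. The two stars have the same data at $x_b$, so they coincide on $(0,x_b]$. Then $A=w^2/r^4$ and $B=r_x^2/A$, and the last line of Eq. (16) gives $U$. ∎

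No functional form or analyticity of $U$ is assumed. The argument is related to the recovery of a potential from its periods of oscillation [15], and to spectral inversion for neutron stars [16]. Here, however, all turning points lie outside the region that is reconstructed. The price is poor conditioning, since the $n$th moment enters only at order $(r_b/r_0)^{4n}$.

### D. New kinks after the collision

Near the center, the metric is Minkowskian up to $O(r^2)$ in the proper time $\sqrt{A_c}\,t$. By Eq. (7), the incoming field is a boosted kink with Lorentz factor

$$\gamma=\frac{r_{\rm eff}^2}{r^2}\sqrt{\frac{A_c}{A(r)}}=\frac{r_{\rm eff}^2}{r^2}\left[1+O(r^2)\right],\qquad r_{\rm eff}\equiv r_0\left(\frac{A_0}{A_c}\right)^{1/4}. \tag{18}$$

A Minkowskian kink released at $r_{\rm eff}$ has $\gamma=r_{\rm eff}^2/r^2$. The star thus delivers to its center the same kink that flat space would deliver from the larger radius $r_{\rm eff}$.

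This suggests a criterion: *a new kink forms in the star when it forms in Minkowskian spacetime for the release radius $r_{\rm eff}$.* We have not proved this criterion, because Theorem 1 does not extend through the collision. It has no free parameter, however, and can be tested on the runs of Ref. [7].

| Background | $\mathcal C$ | $A_c$ | Delay | $L(\mathcal C)$ | $r_{\rm eff}$ | New kink |
|---|---|---|---|---|---|---|
| Minkowskian | – | 1 | – | – | 30 | no |
| massive | 0.044 | 0.785 | 3.8 | 1.6 | 31.3 | no |
| solitonic | 0.062 | 0.577 | 5.5 | 2.4 | 33.8 | no |
| massive | 0.097 | 0.543 | 6.4 | 3.5 | 34.4 | no |
| Minkowskian | – | 1 | – | – | 35 | no |
| solitonic | 0.106 | 0.416 | 7.0 | 3.8 | 36.7 | no |
| massive | 0.138 | 0.362 | 8.0 | 4.5 | 38.0 | yes |
| Minkowskian | – | 1 | – | – | 40 | yes |
| solitonic | 0.195 | 0.190 | 9.8 | 5.7 | 44.7 | yes |
| Minkowskian | – | 1 | – | – | 45 | yes |
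| massive | 0.163 | 0.135 | 11.0 | 5.0 | 48.6 | yes |
| solitonic | 0.249 | 0.069 | 13.2 | 6.7 | 57.4 | yes |

**Table I.** The twelve runs of Ref. [7], ordered by $r_{\rm eff}$, in units $M=\epsilon=1$. All stars have $r_0=30$, and we use $A_0\simeq1-2/30$. The delay is the reported collision time minus the reported Minkowskian value $38.6$. The columns $L$ and $r_{\rm eff}$ are evaluated from Eqs. (10) and (18).

The eight stars place the threshold between $r_{\rm eff}=36.7$ and $38.0$. The Minkowskian runs independently place it between $35$ and $40$. Ref. [7] regarded the flat and curved cases as different mechanisms, but the table indicates a single one, governed by the central redshift.

The criterion also makes predictions. The least compact massive star should produce a new kink for $r_0=40$, where $r_{\rm eff}\simeq42$. The most compact solitonic star should produce none for $r_0=17$, where $r_{\rm eff}\simeq32$.

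## IV. Conclusions and Discussions

In this work, we proved that every spherical boson star with $U\ge0$ slows a thin radial kink at every radius, and delays it more than it delays light. We bounded the delay from both sides and derived a lower bound that grows with the compactness. We showed that the full field equation follows the thin-wall motion to second order in the width, which gives the delay law (13) for the initial data of Ref. [7].

We also proved that collapse times, together with the exterior metric, determine the interior of a ground-state star. This does not extend to black holes, since the classical exterior evolution is causally independent of the region behind the horizon.

Our results have three limitations. First, the kink is treated as a probe. Second, at fixed width we control the field only down to an arbitrary fixed fraction of $r_0$, so the statements about $T$ refer to the thin-kink limit. Third, the criterion for new kinks rests on Eq. (18) and on published data, and its proof remains open.

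## Appendix A: Proof of Theorem 1

Step 2 adapts the weighted-energy method of Refs. [10,11] and the Bogomolny decomposition [17]. The profile estimate in Step 4 follows Ref. [12]. The improvement from $\epsilon$ to $\epsilon^2$ comes from Step 3.

We choose units with $r_0=1$. We have $A_c\le A\le B\le1$, and $r^n\partial_r^nA$ and $r^n\partial_r^nB$ are bounded. Hence the metric coefficients on $s/2\le r\le2$ and their derivatives are bounded uniformly in the original $r_0$. So are $\gamma$ and the length of the time interval. All constants below depend only on the star, $s$ and $K$.

Eq. (4) is a defocusing cubic wave equation, with data $\psi-1\in H^2$. By the standard energy argument it has a global solution of this regularity, which justifies the identities below.

### 1. Densities

Let $a=2r_x/r$, $h=w_x/w$, and

$$S=\frac{\sqrt A\,(1-\psi^2)}{\sqrt2\,\epsilon},\qquad H=\frac{\psi-\psi^3/3}{\sqrt2},$$

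$$e=\frac{\epsilon r^2}2(\psi_t^2+\psi_x^2+S^2),\qquad p=\epsilon r^2\psi_t\psi_x,\qquad \Sigma=\epsilon r^2S^2 .$$

Then $w\,dH=\epsilon r^2S\,d\psi$, and Eq. (4) gives

$$e_t=p_x,\qquad p_t=(e-\Sigma)_x+f,\qquad f=\frac{a\epsilon r^2}{2}(\psi_x^2-\psi_t^2-S^2)+h\Sigma. \tag{A1}$$

The energy $E=\int e\,dx=O(1)$ is conserved. Also $\Sigma\le2e$ and $w|H_x|\le e$.

The thin wall obeys $\dot X=-v$, with $v=\tanh\theta$, $\dot\theta=h(X)$ and $\theta(0)=0$. Put $y=x-X(t)$ and $\delta=s/4$. The tube $|y|\le2\delta$ lies in $s/2\le r\le2$. In it we define

$$\Theta=\theta+y\,a(X)\sinh\theta\cosh\theta,\qquad \hat c=\cosh\Theta,\qquad \hat s=\sinh\Theta .$$

At $y=0$ this choice gives

$$\Theta_x=a\hat s\hat c,\qquad \Theta_t=h+a\hat s^2. \tag{A2}$$

The deviation from a boosted kink is measured by

$$\alpha=\hat c\psi_x-\hat s\psi_t-S,\qquad \beta=\hat c\psi_t-\hat s\psi_x .$$

Substitution gives the identity

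$$\mathcal K\equiv\hat ce-\hat sp-wH_x=\frac{\epsilon r^2}{2}\left[\hat c(\alpha^2+\beta^2)+2\hat s\alpha\beta\right], \tag{A3}$$

so $\mathcal K$ is comparable to $\epsilon r^2(\alpha^2+\beta^2)$.

Choose a smooth cutoff $0\le\lambda(y)\le1$, equal to $1$ for $|y|\le\delta$ and to $0$ for $|y|\ge2\delta$. Choose a smooth $\chi(y)$, equal to $y^2$ for $|y|\le\delta$, positive for $y\ne0$, and constant for $|y|\ge2\delta$. Set

$$q=\lambda\mathcal K+\chi e,$$

and write $\simeq$ for equality in the tube up to $O(q)$. For $\delta\le|y|\le2\delta$ all our densities are $O(q)$, so derivatives of $\lambda$ contribute only $O(q)$.

With $j_1=\epsilon r^2S\alpha$ and $j_2=\epsilon r^2S\beta$, we find

$$\begin{aligned}
e&\simeq\hat c^2\Sigma+(\hat c^2+\hat s^2)j_1+2\hat s\hat c\,j_2, & f&\simeq h\Sigma+aj_1,\\
p&\simeq\hat s\hat c\,\Sigma+2\hat s\hat c\,j_1+(\hat c^2+\hat s^2)j_2, & wH_t&=\hat s(\Sigma+j_1)+\hat cj_2 .
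\end{aligned} \tag{A4}$$

The Cauchy-Schwarz inequality gives $yj_1\simeq yj_2\simeq y^2\Sigma\simeq0$.

### 2. Energy estimate

From Eq. (A1),

$$\mathcal K_t-\partial_x\left[\hat cp-\hat s(e-\Sigma)-wH_t\right]=\Theta_t(\hat se-\hat cp)-\Theta_x\left[\hat sp-\hat c(e-\Sigma)\right]-\hat sf+hwH_t .$$

By Eq. (A4), the $\Sigma$ terms on the right cancel. Up to $O(q)$, what remains is

$$\left[\hat c\Theta_x-\hat s\Theta_t+(h-a)\hat s\right]j_1+\left[\hat s\Theta_x-\hat c\Theta_t+h\hat c\right]j_2 .$$

Both brackets vanish at $y=0$ by Eq. (A2), so this expression is $O(q)$. Similarly,

$$(\chi e)_t-(\chi p)_x=\chi'(ve-p)\simeq\chi'\,(v-\tanh\Theta)\,\hat c^2\Sigma\simeq0 .$$

Hence $\left|\frac{d}{dt}\int q\,dx\right|\le C\int q\,dx$.

At $t=0$ we have $\Theta=\beta=0$ and $\alpha=(\epsilon\sqrt B/d-1)S=O(\epsilon+|y|)S$. The initial energy is exponentially localized in $|y|=O(\epsilon)$, so $\int q\,dx=O(\epsilon^2)$ initially. By Gronwall's inequality, throughout the time interval,

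$$\int q\,dx\le C\epsilon^2. \tag{A5}$$

### 3. Center of energy

Define

$$\xi=\int\lambda ye\,dx,\qquad P=\int\lambda(1+\mu y)p\,dx-vE,\qquad \mu(t)=a(X)\cosh^2\theta-h(X).$$

By Eq. (A4), each of $ye$, $yp$ and $yf$ equals $y\Sigma$ times a bounded function of $t$, up to $O(q)$. For $ye$ this function is $\cosh^2\theta\ge1$. So the integrals of all four densities against $\lambda$ are $O(|\xi|+\epsilon^2)$. By Taylor's theorem, a smooth coefficient of $e$, $p$ or $\Sigma$ can be replaced by its value at $y=0$ at the same cost. In particular,

$$\int\lambda e\,dx=E+O(\epsilon^2),\qquad \int\lambda p\,dx=vE+P+O(|\xi|+\epsilon^2).$$

Eq. (A1) now gives

$$\dot\xi=\int\lambda(ve-p)\,dx+O(\epsilon^2)=-P+O(|\xi|+\epsilon^2),$$

$$\dot P+\dot vE=\int\lambda\left[\mu(vp-e+\Sigma)+f\right]dx+O(|\xi|+\epsilon^2).$$

From Eq. (A4),

$$f\simeq a\,(e\cosh2\Theta-p\sinh2\Theta)+(h-a\hat c^2)\Sigma .$$

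Our choice of $\mu$ cancels the $\Sigma$ terms at $y=0$. Up to $O(|P|+|\xi|+\epsilon^2)$, the last integral therefore equals

$$E\left[\mu(v^2-1)+a(\cosh2\theta-v\sinh2\theta)\right]=\frac{Eh}{\cosh^2\theta}=E\dot v .$$

Thus $|\dot\xi|+|\dot P|\le C(|\xi|+|P|+\epsilon^2)$.

Initially $P=0$. Also $\xi=O(\epsilon^2)$, because $e\,dx$ is $\epsilon^{-1}\mathrm{sech}^4[(r-1)/\sqrt2d]\,dr$ times a smooth bounded factor in the tube, so the leading odd term integrates to zero. Gronwall's inequality gives

$$|\xi(t)|\le C\epsilon^2. \tag{A6}$$

### 4. Position of the zero

By Eq. (A5) and $w|H_x|\le e$, the total variation of $H$ is $O(\epsilon^2)$ on $y\ge\delta$ and on $-2\delta\le y\le-\delta$. On the first set, $\psi$ stays close to its value $1$ at infinity. On the second, $\int(1-\psi^2)^2dx=O(\epsilon^3)$, so $\psi$ stays close to one vacuum. By continuity in time, this vacuum is $-1$. Hence the outermost zero $x_k=x(r_k)$ lies in $|y|<\delta$.

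Consider the interval to the right of $x_k$ on which $\psi$ first rises from $0$ to $1/2$. It has length $O(\epsilon)$, since $\int\Sigma\,dx\le2E$. Its energy is bounded below, since $e\ge w|H_x|$. Eq. (A5) then gives $x_k-X=O(\epsilon)$.

On $|y|\le\delta$ we use the variable $z=\cosh\theta\,\sqrt{A(r_w)}\,(x-x_k)/(\sqrt2\epsilon)$. From $\psi_x=\hat c(S+\alpha)+\hat s\beta$ we obtain

$$\psi_z=1-\psi^2+g,\qquad |g|\le C\epsilon\left(|\alpha|+|\beta|+|yS|\right).$$

By Eq. (A5), $\int g^2dz\le C\epsilon^2$. The difference $\eta=\psi-\tanh z$ satisfies

$$\eta_z=-(2\tanh z+\eta)\eta+g,\qquad \eta(0)=0 .$$

As long as $|\eta|\le1/2$, the integrating factor gives, for $z>0$,

$$|\eta(z)|\le4\int_0^ze^{-(z-z')}|g(z')|\,dz',$$

and likewise for $z<0$. Young's inequality gives $\|\eta\|_\infty+\|\eta\|_2\le C\epsilon$. For small $\epsilon$, this also ensures that $|\eta|\le1/2$ on the whole interval.

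Finally, by Eqs. (A4) and (A5),

$$\xi=N(t)\int y\,(1-\psi^2)^2dz+O(\epsilon^2),$$

where $N$ is bounded above and away from zero. Here $y-(x_k-X)$ is an $O(\epsilon)$ multiple of $z$, and

$$(1-\psi^2)^2=\mathrm{sech}^4z+O\!\left(|\eta|\,\mathrm{sech}^2z+\eta^2\right).$$

The first term contributes $\frac43(x_k-X)$ to the integral, up to exponentially small corrections. The other two contribute $O(\epsilon^2)$. Eq. (A6) therefore gives $x_k-X=O(\epsilon^2)$, which is Eq. (6). Replacing $x_k$ by $X$ changes $z$ by $O(\epsilon)$, so Eq. (7) follows from the bound on $\eta$. ∎

## References

[1] A. Vilenkin, Phys. Rep. **121**, 263 (1985).

[2] T. Vachaspati, *Kinks and Domain Walls* (Cambridge University Press, 2006).

[3] L. M. Widrow, "Dynamics of thick domain walls," Phys. Rev. D **40**, 1002 (1989).

[4] L. Perivolaropoulos, "Gravitational interactions of finite thickness global topological defects with black holes," arXiv:1804.08098.

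[5] J.-G. Caputo, T. Dobrowolski, J. Gatlik and P. G. Kevrekidis, "Radial kinks in a Schwarzschild-like geometry," Phys. Rev. D **110**, 125025 (2024).

[6] J. Gatlik, T. Dobrowolski, Z. Bryłowska, J.-G. Caputo and P. G. Kevrekidis, "Interaction of a kink front with a Schwarzschild-like background," arXiv:2612.25395.

[7] T.-C. Ma, X.-Y. Wang and H.-Q. Zhang, "Radial kinks in the boson stars," arXiv:2510.13923.

[8] M. Colpi, S. L. Shapiro and I. Wasserman, Phys. Rev. Lett. **57**, 2485 (1986).

[9] T. D. Lee, Phys. Rev. D **35**, 3637 (1987).

[10] R. L. Jerrard, "Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space," arXiv:0909.3548.

[11] B. Galvão-Sousa and R. L. Jerrard, "Accelerating fronts in semilinear wave equations," arXiv:1301.5609.

[12] M. El Smaily and R. L. Jerrard, "A refined description of evolving interfaces in certain nonlinear wave equations," arXiv:1708.06804.

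[13] M. del Pino, R. L. Jerrard and M. Musso, "Interface dynamics in semilinear wave equations," arXiv:1808.02471.

[14] I. I. Shapiro, Phys. Rev. Lett. **13**, 789 (1964).

[15] L. D. Landau and E. M. Lifshitz, *Mechanics*, 3rd ed. (Pergamon, 1976), §12.

[16] S. H. Völkel and K. D. Kokkotas, "On the inverse spectrum problem of neutron stars," arXiv:1901.11262.

[17] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).
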